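\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title[Collapsing of Log gases by splitting and scaling]{Critical temperatures and collapsing of Log gases by splitting and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ particles on the sphere with logarithmic pair interactions and arbitrary real couplings. Andreasson and Svensson determined the critical temperatures of this system, the support of the limiting Gibbs measure, and the rate at which the partition function diverges. We give a short proof of all three results by induction on the number of particles. It rests on two identities: the Gibbs weight factors when the particles form two separated groups, and it is homogeneous around a total collision. The proof needs no resolution of singularities, analytic continuation or multiscale decomposition.
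\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq 2$, write $[N]=\{1,\dots,N\}$, and let $c(i,j)=c(j,i)$, for $i\neq j$ in $[N]$, be real numbers. To points $p_1,\dots,p_N$ on the unit sphere $\Sp$ we assign the energy
\[
    E(p_1,\dots,p_N)=-\sum_{i<j}c(i,j)\log d(p_i,p_j)^2,
\]
where $d$ is the chordal distance. Let $\d V$ be the uniform probability measure on $\Sp$. For $\beta\in\R$, the partition function and, when it is finite, the Gibbs measure are
\[
    \cZ(\beta)=\int_{(\Sp)^N}e^{-\beta E}\,\d V^{\otimes N},
    \qquad
    \mu_\beta=\frac{e^{-\beta E}\,\d V^{\otimes N}}{\cZ(\beta)}.
\]

The results are expressed through two optimization problems. For $S\subseteq[N]$, let $c(S)$ be the sum of $c(i,j)$ over the pairs $i<j$ in $S$, and put
\begin{equation}\label{eq:T}
    T^+=-\min_{|S|\geq2}\frac{c(S)}{|S|-1},
    \qquad
    T^-=-\max_{|S|\geq2}\frac{c(S)}{|S|-1}.
\end{equation}
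Set $\beta^+=1/T^+$ if $T^+>0$, and $\beta^+=\infty$ otherwise. Set $\beta^-=1/T^-$ if $T^-<0$, and $\beta^-=-\infty$ otherwise. The following three theorems are the main results of Andreasson and Svensson \cite{AS}. The first locates the critical temperatures.

\begin{theorem}\label{thm:1}
For $\beta\in\R$, we have $\cZ(\beta)<\infty$ if and only if $\beta^-<\beta<\beta^+$.
\end{theorem}

The second describes the collapse at an endpoint. Let $G^+$ and $G^-$ consist of the sets $S$ attaining the minimum and the maximum in \eqref{eq:T}, respectively. A \emph{nest} is a collection of sets in which any two members are disjoint or one contains the other. Let $\kappa^\pm$ be the largest size of a nest contained in $G^\pm$, and let $\mathcal N^\pm$ be the set of such nests of size $\kappa^\pm$. Limits in $\beta$ are always taken from within $(\beta^-,\beta^+)$.

\begin{theorem}\label{thm:2}
Suppose that $\beta^\pm$ is finite. As $\beta\to\beta^\pm$, the measures $\mu_\beta$ converge weakly to a probability measure $\mu^\pm$, whose support equals
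\begin{equation}\label{eq:support}
    \bigcup_{K\in\mathcal N^\pm}\ \bigcap_{S\in K}\big\{p\in(\Sp)^N: p_i=p_j\text{ for all }i,j\in S\big\}.
\end{equation}
\end{theorem}

The third gives the rate of divergence.

\begin{theorem}\label{thm:3}
Suppose that $\beta^\pm$ is finite. As $\beta\to\beta^\pm$, the quantity $|\beta-\beta^\pm|^{\kappa^\pm}\cZ(\beta)$ has a limit in $(0,\infty)$. In particular,
\[
    -\frac1N\log\cZ(\beta)=\frac{\kappa^\pm}{N}\log|\beta-\beta^\pm|+\mathcal O(1).
\]
\end{theorem}

\subsection{Comment on the proofs}

Away from a total collision, the particles split into two separated groups, to which an induction hypothesis applies. In polar coordinates around the total collision, this controls the angular part of the measure. What is left is a radial integral $\int_0^1r^{2\omega-1}\,\d r$. Its convergence gives Theorem~\ref{thm:1}, and its concentration at $r=0$ as $\omega\downarrow0$ gives Theorems~\ref{thm:2} and~\ref{thm:3}.

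Three other methods are available. The proofs in \cite{AS} pull the measure back to the Fulton--MacPherson compactification \cite{FM}. They require the multiplicities of its boundary divisors, its relative canonical divisor, the intersection pattern of the boundary, and a residue computation. For positive couplings, Theorem~\ref{thm:1} is close to the formulas of Musta\c{t}\u{a} \cite{Mu} and Teitler \cite{Te} for hyperplane arrangements. Resolutions are also used to compute pole orders in \cite{BBK,Be,KW}.

Second, the sufficiency part of Theorem~\ref{thm:1} is a form of Weinberg's power counting theorem \cite{We}. Its usual elementary proof uses Hepp sectors \cite{He}; see \cite[Section 2.1]{Ha}. One attaches to each configuration a tree labelled by dyadic scales, estimates the integrand and the volume of each sector, and sums over the labels. These estimates lose constant factors, so they do not by themselves give the limit in Theorem~\ref{thm:2}. Third, when all exponents are nonpositive, Shi, Wu and Yan \cite{SWY} prove the integrability criterion by integrating out one particle at a time and redistributing the exponents. They obtain necessity from homogeneity, as we do. The proof below has no trees, sector estimates or changes of exponents, and it treats couplings of both signs alike.

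The idea of alternating factorization and homogeneity is borrowed from Epstein--Glaser renormalization \cite{EG}, in the Euclidean form of Nikolov, Stora and Todorov \cite[Section 2.1]{NST}, who use it to extend Feynman amplitudes as distributions. This is the closest precedent for our method, and the covering in Section~\ref{sec:identities} is their ``diagonal lemma''. For equal couplings, an induction on the number of particles involving the angular measure appears in \cite[Appendix C.3]{Ta}, and a separation of scale from shape at criticality appears in \cite[Section 10.2]{CMNN}. What we add is to run the recursion on positive measures, with the rate of divergence and the support of the limit as part of the induction hypothesis.

\subsection{Other geometries}

The sphere enters only through its compactness and the local formula \eqref{eq:chart}. The proofs of the three theorems therefore apply on any compact Riemann surface without boundary, with a continuous positive volume form and a continuous external potential. The function $\log d(p,q)^2$ may be replaced by any kernel that is continuous off the diagonal and differs from $\log|z(p)-z(q)|^2$ by a continuous function in each holomorphic chart $z$. Indeed, any finite set of points lies in a chart made of disjoint discs, and \eqref{eq:chart} holds there. This confirms, for closed surfaces, the expectation in \cite[Section 1.3]{AS}.

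\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains the two identities, and Section~\ref{sec:proofs} proves the three theorems. Section~\ref{sec:mero}, on which nothing else depends, recovers the meromorphic continuation of $\cZ$ that is also obtained in \cite{AS}.

\section{Preliminaries}\label{sec:prelim}

For $S\subseteq[N]$ with $|S|\geq2$, put
\[
    \omega_\beta(S)=|S|-1+\beta c(S).
\]
Dividing by $|S|-1$ and comparing with \eqref{eq:T}, we see that
\begin{equation}\label{eq:interval}
    \beta^-<\beta<\beta^+\iff\omega_\beta(S)>0\text{ for all }S\text{ with }|S|\geq2.
\end{equation}
If $\beta^\pm$ is finite, then $\omega_{\beta^\pm}(S)\geq0$, with equality exactly when $S\in G^\pm$.

\subsection{Passing to the plane}

For nonempty $S\subseteq[N]$, define a measure on $\C^S$ by
\[
    m_S^\beta=F_S^\beta(z)\,\d z,\qquad
    F_S^\beta(z)=\prod_{i,j\in S,\ i<j}|z_i-z_j|^{2\beta c(i,j)},
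\]
where $\d z$ is Lebesgue measure. The density is positive and finite almost everywhere, and equals $1$ if $|S|=1$. By a \emph{weight} we mean a function with values in $(0,\infty)$ that is jointly continuous in $\beta\in\R$ and the space variable.

Stereographic projection from $q\in\Sp$ identifies $(\Sp\setminus\{q\})^N$ with $\C^N$, and these charts cover $(\Sp)^N$ as $q$ varies. In each of them,
\[
    d(p_i,p_j)^2=\frac{4|z_i-z_j|^2}{(1+|z_i|^2)(1+|z_j|^2)},\qquad
    \d V(p_i)=\frac{\d z_i}{\pi(1+|z_i|^2)^2}.
\]
Hence there is a weight $h_\beta$ such that
\begin{equation}\label{eq:chart}
    e^{-\beta E}\,\d V^{\otimes N}=h_\beta\,m_{[N]}^\beta.
\end{equation}

\subsection{Splitting and scaling}\label{sec:identities}

Let $|S|\geq2$, and let $\Delta_S\subset\C^S$ be the complex line spanned by $\mathbf 1=(1,\dots,1)$. A \emph{splitting} of $S$ is a partition into two nonempty sets $A$ and $B$. It determines the open set
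\[
    U_{A,B}=\{z\in\C^S:z_i\neq z_j\text{ for all }i\in A,\ j\in B\}.
\]
The union of these sets is $\C^S\setminus\Delta_S$: given $z\notin\Delta_S$, pick $s\in S$ and take $A=\{i:z_i=z_s\}$. On $U_{A,B}$ the function $g_\beta=\prod_{i\in A,\,j\in B}|z_i-z_j|^{2\beta c(i,j)}$ is a weight, and we have our first identity,
\begin{equation}\label{eq:split}
    m_S^\beta=g_\beta\,\big(m_A^\beta\otimes m_B^\beta\big)\qquad\text{on }U_{A,B}.
\end{equation}

Next, fix $s\in S$ and let $\Sigma=\{\theta\in\C^S:\theta_s=0,\ |\theta|=1\}$, with surface measure $\d\theta$. The map
\[
    \Phi\colon\C\times[0,\infty)\times\Sigma\to\C^S,\qquad
    \Phi(w,r,\theta)=w\mathbf 1+r\theta,
\]
is continuous and proper. It takes $\{r=0\}$ onto $\Delta_S$, and $\{r>0\}$ diffeomorphically onto $\C^S\setminus\Delta_S$. In these coordinates $\d z=r^{2|S|-3}\,\d w\,\d r\,\d\theta$ and $F_S^\beta(z)=r^{2\beta c(S)}F_S^\beta(\theta)$. This gives our second identity,
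\begin{equation}\label{eq:scale}
    m_S^\beta=\Phi_*\big(\d w\otimes r^{2\omega_\beta(S)-1}\d r\otimes\sigma^\beta\big),
    \qquad\text{where }\sigma^\beta=F_S^\beta(\theta)\,\d\theta.
\end{equation}

\subsection{Convergence of measures}\label{sec:vague}

This subsection is not needed for Theorem~\ref{thm:1}. Convergence of locally finite positive measures will mean convergence against continuous functions of compact support. On a compact space this is weak convergence. We use four standard facts about limits as $\beta\to\beta_*\in\R$.
\begin{enumerate}
\item[(a)] Measures that converge on each member of an open cover converge on the whole space.
\item[(b)] Multiplication by a weight preserves convergence and the support of the limit.
\item[(c)] Products converge to the product of the limits, whose support is the product of the supports.
\item[(d)] Push-forwards under a proper continuous map converge to the push-forward of the limit, whose support is the image of the support.
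\end{enumerate}
Fact (a) follows from a partition of unity. For (b) and (c), note that the mass of each compact set stays bounded, that weights converge locally uniformly, and that a test function on a product is a uniform limit of sums of products of test functions with supports in fixed compact sets. Fact (d) holds because a proper map is closed and pulls test functions back to test functions.

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:chart} and compactness, $\cZ(\beta)$ is finite if and only if $m_{[N]}^\beta$ is locally finite. We compare this with the condition in \eqref{eq:interval}.

Suppose that all $\omega_\beta(S)$ are positive. We show by induction on $|S|$ that $m_S^\beta$ is locally finite, the case $|S|=1$ being clear. By \eqref{eq:split} and the induction hypothesis, $m_S^\beta$ is locally finite on $\C^S\setminus\Delta_S$. Thus the compact set $\{|w|\leq1,\ 1\leq r\leq2\}$ has finite mass, and \eqref{eq:scale} gives $\sigma^\beta(\Sigma)<\infty$. Since $r^{2\omega_\beta(S)-1}$ is integrable at $0$, \eqref{eq:scale} now shows that $m_S^\beta$ is locally finite on all of $\C^S$.

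Suppose instead that $\omega_\beta(S)\leq0$ for some $S$. Since $\sigma^\beta(\Sigma)>0$, \eqref{eq:scale} shows that every neighborhood of a point $a\mathbf 1\in\Delta_S$ has infinite $m_S^\beta$-mass. If $S=[N]$, we are done. Otherwise, apply \eqref{eq:split} to the splitting of $[N]$ into $S$ and its complement, at a point with $z_i=a$ for $i\in S$ and $z_j\neq a$ for $j\notin S$. As $m^\beta_{[N]\setminus S}$ is positive on nonempty open sets, every neighborhood of this point has infinite $m_{[N]}^\beta$-mass.
\end{proof}

The other two theorems come from the same induction, with convergence in place of finiteness. Fix a finite endpoint $\beta_*=\beta^\pm$ and put $\eps=|\beta-\beta_*|$. Call the members of $G^\pm$ \emph{critical}. If $S$ is critical and $\beta^-<\beta<\beta^+$, then
\begin{equation}\label{eq:critical}
    0<\omega_\beta(S)=(\beta-\beta_*)\,c(S)=|c(S)|\,\eps.
\end{equation}
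A \emph{critical nest in $S$} is a nest $K$, possibly empty, of critical subsets of $S$. It determines the linear subspace
\[
    W_K=\{z\in\C^S:z_i=z_j\text{ whenever $i$ and $j$ lie in a common member of }K\}.
\]
Let $\kappa(S)$ be the largest size of a critical nest in $S$, and let $X_S$ be the union of the spaces $W_K$ over the critical nests in $S$ of that size.

\begin{proposition}\label{prop:limit}
For every nonempty $S\subseteq[N]$, the measures $\eps^{\kappa(S)}m_S^\beta$ converge as $\beta\to\beta_*$ to a locally finite measure $\nu_S$ with support $X_S$.
\end{proposition}

\begin{proof}
If $|S|=1$, then $\kappa(S)=0$, $X_S=\C$, and $m_S^\beta$ is Lebesgue measure. Let $|S|\geq2$ and assume the result for smaller sets. Among the critical nests in $S$ that do not have $S$ as a member, let $k$ be the largest size, and let $Y$ be the union of the spaces $W_K$ over those of size $k$.

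We note first that
\begin{equation}\label{eq:strict}
    \Delta_S\subsetneq Y.
\end{equation}
Indeed, if $k=0$, then $Y=\C^S$. Otherwise each of these spaces $W_K$ contains $\Delta_S$ and the indicator vector of an inclusion-maximal member of $K$, and this vector is not in $\Delta_S$.

\medskip
\noindent\textbf{Step 1: Away from the diagonal.}
Fix a splitting $A,B$ of $S$. The union of a critical nest $K_A$ in $A$ and a critical nest $K_B$ in $B$ is a critical nest $K$ in $S$, with $S\notin K$ and $W_K=W_{K_A}\times W_{K_B}$. Hence
\[
    \ell=k-\kappa(A)-\kappa(B)\geq0.
\]
Conversely, if $K$ is a critical nest in $S$ and $W_K$ meets $U_{A,B}$, then no member of $K$ meets both $A$ and $B$, so $K$ is such a union. It follows that $Y\cap U_{A,B}$ equals $(X_A\times X_B)\cap U_{A,B}$ if $\ell=0$, and is empty if $\ell>0$.

By \eqref{eq:split}, on $U_{A,B}$ we have
\[
    \eps^km_S^\beta=\eps^\ell g_\beta\,\big(\eps^{\kappa(A)}m_A^\beta\otimes\eps^{\kappa(B)}m_B^\beta\big).
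\]
By the induction hypothesis, (b) and (c), this tends to $g_{\beta_*}(\nu_A\otimes\nu_B)$ if $\ell=0$, and to zero if $\ell>0$. In both cases the support of the limit in $U_{A,B}$ is $Y\cap U_{A,B}$. By (a), the measures $\eps^km_S^\beta$ converge on $\C^S\setminus\Delta_S$ to a measure with support $Y\setminus\Delta_S$.

\medskip
\noindent\textbf{Step 2: The angular part.}
Fix a nonzero $\chi\geq0$ in $C_c(\C\times(0,\infty))$. For $\varphi\in C(\Sigma)$, \eqref{eq:scale} gives
\[
    \eps^k\int\chi(w,r)\varphi(\theta)\,\d m_S^\beta
    =\Big(\int\chi(w,r)\,r^{2\omega_\beta(S)-1}\,\d w\,\d r\Big)\Big(\eps^k\int\varphi\,\d\sigma^\beta\Big).
\]
The left side converges by Step 1, and the first factor on the right has a finite positive limit. So $\eps^k\sigma^\beta$ converges to a finite measure $\sigma$ on $\Sigma$. The limit in Step 1 is therefore $\d w\otimes r^{2\omega_{\beta_*}(S)-1}\d r\otimes\sigma$ on $\{r>0\}$. Comparing supports gives
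\[
    \Phi\big(\C\times(0,\infty)\times\supp\sigma\big)=Y\setminus\Delta_S.
\]
By \eqref{eq:strict}, it follows that $\sigma\neq0$, and then that
\begin{equation}\label{eq:images}
    \Phi\big(\C\times\{0\}\times\supp\sigma\big)=\Delta_S,\qquad
    \Phi\big(\C\times[0,\infty)\times\supp\sigma\big)=Y.
\end{equation}

\medskip
\noindent\textbf{Step 3: The radial part.}
Suppose that $S$ is not critical. Then $\kappa(S)=k$, $X_S=Y$ and $\omega_{\beta_*}(S)>0$. By dominated convergence,
\[
    r^{2\omega_\beta(S)-1}\d r\longrightarrow\rho:=r^{2\omega_{\beta_*}(S)-1}\d r
    \qquad\text{on }[0,\infty).
\]

Suppose that $S$ is critical. Since $S$ can be added to any nest of its proper subsets, $\kappa(S)=k+1$. Every critical nest in $S$ of this size has $S$ as a member, so $X_S=\Delta_S$. By \eqref{eq:critical}, for every $R>0$,
\[
    \eps\int_0^Rr^{2\omega_\beta(S)-1}\,\d r=\frac{R^{2|c(S)|\eps}}{2|c(S)|}\longrightarrow\frac1{2|c(S)|}.
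\]
The limit does not depend on $R$, so
\[
    \eps\,r^{2\omega_\beta(S)-1}\d r\longrightarrow\rho:=\frac{\delta_0}{2|c(S)|}
    \qquad\text{on }[0,\infty).
\]

In either case \eqref{eq:scale}, together with (c) and (d), shows that
\[
    \eps^{\kappa(S)}m_S^\beta\longrightarrow\nu_S:=\Phi_*(\d w\otimes\rho\otimes\sigma)\qquad\text{on }\C^S,
\]
and $\supp\nu_S=X_S$ by \eqref{eq:images}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3}]
We have $\kappa([N])=\kappa^\pm$, and in each stereographic chart the set \eqref{eq:support} is $X_{[N]}$. By Proposition~\ref{prop:limit}, \eqref{eq:chart}, (a) and (b), the measures $\eps^{\kappa^\pm}e^{-\beta E}\,\d V^{\otimes N}$ converge weakly on the compact space $(\Sp)^N$ to a finite measure $\nu$ with support \eqref{eq:support}. This set is nonempty, so the total mass $M$ of $\nu$ is positive. Testing against the constant $1$ gives $\eps^{\kappa^\pm}\cZ(\beta)\to M$, which is Theorem~\ref{thm:3}. Dividing, we get $\mu_\beta\to\nu/M$, which is Theorem~\ref{thm:2}.
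\end{proof}

\begin{example}
Let $N=3$, $c(1,2)=c(2,3)=1$ and $c(1,3)=0$. Then $\beta^-=-1$, and the critical sets are $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$. For $S=\{1,2,3\}$, Step 1 has $k=1$ and $Y=\{z_1=z_2\}\cup\{z_2=z_3\}$. Step 3 raises the order to $\kappa^-=2$ and moves all the mass to $z_1=z_2=z_3$. Integrating over $p_1$ and $p_3$ directly gives $\cZ(\beta)=16^\beta/(1+\beta)^2$, which confirms the order.
\end{example}

\section{The full expansion of the free energy}\label{sec:mero}

It is also shown in \cite{AS} that $\cZ$ is meromorphic, so that the error term in Theorem~\ref{thm:3} is a convergent power series in $\beta-\beta^\pm$. The two identities give this as well.

\begin{proposition}
The function $\cZ(\beta)\big/\prod_{|S|\geq2}\Gamma(2\omega_\beta(S))$ extends from $(\beta^-,\beta^+)$ to an entire function. The same holds if a smooth function is inserted in the integral defining $\cZ$.
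\end{proposition}

\begin{proof}
Call a family of distributions $u_\beta$, $\beta^-<\beta<\beta^+$, \emph{entire} if it extends to a family indexed by $\beta\in\C$ whose pairing with each test function is entire. Such an extension is unique, so the property is local. It is preserved by push-forward under smooth proper maps. It is also preserved by tensor products, and by multiplication with $e^{a+\beta b}$ for smooth functions $a,b$: give the two factors independent parameters, and use Hartogs' theorem that separately holomorphic functions are holomorphic. The weights $g_\beta$ and $h_\beta$ have this form.

Let $\Gamma_S$ be the product of $\Gamma(2\omega_\beta(A))$ over all $A\subseteq S$ with $|A|\geq2$, and let $\Gamma'_S$ be the same product without the factor $A=S$. We show by induction that $m_S^\beta/\Gamma_S$ is entire. This is clear if $|S|=1$.

Let $|S|\geq2$. Since $1/\Gamma$ is entire, so is $\Gamma_A\Gamma_B/\Gamma'_S$ for every splitting $A,B$. By \eqref{eq:split}, the family $m_S^\beta/\Gamma'_S$ is then entire on $\C^S\setminus\Delta_S$. Multiplying by $r^{1-2\omega_\beta(S)}$ and testing against smooth functions $\chi(w,r)\varphi(\theta)$ as in Step 2, we find that $\sigma^\beta/\Gamma'_S$ is entire on $\Sigma$. The distributions $r_+^{\lambda-1}/\Gamma(\lambda)$ on $\R$ extend to an entire family in $\lambda$, since differentiation in $r$ lowers $\lambda$ by one; see \cite[Section 3.2]{Ho}. Take $\lambda=2\omega_\beta(S)$, and extend $\Phi$ to $r\in\R$ by the same formula, so that it is smooth and proper. Then \eqref{eq:scale} shows that $m_S^\beta/\Gamma_S$ is entire on $\C^S$.

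The proposition follows from the case $S=[N]$ and \eqref{eq:chart}.
\end{proof}

By Theorem~\ref{thm:3}, the pole of $\cZ$ at a finite endpoint $\beta^\pm$ has order exactly $\kappa^\pm$. Taking the logarithm of the Laurent series gives the full expansion of the free energy.

\end{document}
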